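\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={\upshape(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\Cas}{\mathcal{C}_{\mathrm{as}}}
\newcommand{\Oinf}{\mathcal{O}_\infty}

\DeclareMathOperator{\Ideal}{Ideal}
\DeclareMathOperator{\Prim}{Prim}
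\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Paschke duals of arbitrary extensions]{The Paschke dual of an arbitrary extension with purely infinite corona algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be a $\sigma$-unital C*-algebra whose corona algebra is purely infinite. We prove that the relative commutant of every separable nuclear unital subalgebra of the corona is purely infinite and $K_1$-injective, and we determine comparison of its positive elements. No fullness, splitting, stability or simplicity is assumed.

It follows that an exact form of Voiculescu's theorem holds for these coronas, and that all extensions of $\B$ by a separable nuclear C*-algebra are classified by ideal data and a $KK$-class. Nuclearity cannot be dropped: the Calkin algebra has a separable subalgebra whose relative commutant is not $K_1$-injective.
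\end{abstract}

\maketitle

\section{Introduction}

Brown, Douglas and Fillmore (BDF) \cite{BDF73} attached an integer, the \emph{essential codimension}, to each pair of projections $P,Q\in B(\ell_2)$ with compact difference. It is the Fredholm index of $QP$ as an operator from $P\ell_2$ to $Q\ell_2$. It vanishes exactly when some unitary in $1+\K$ conjugates $P$ to $Q$.

If the projections are replaced by two representations of a C*-algebra $\A$ in a multiplier algebra $\Mul(\B)$ which agree modulo $\B$, the integer becomes an element of $KK(\A,\B)$. Whether the BDF theorem survives depends on the nonstable $K$-theory of a relative commutant in the corona algebra $\C(\B)=\Mul(\B)/\B$. We use the following definition.

\begin{definition}\label{def:dual}
Let $\phi:\A\to\C(\B)$ be a unital *-homomorphism, that is, a unital extension of $\B$ by $\A$. The \emph{Paschke dual of $\phi$} is
\[
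\D_\phi=\phi(\A)'\cap\C(\B).
\]
\end{definition}

When $\B$ is stable and $\phi$ is an absorbing trivial extension, this is the usual Paschke dual algebra $\A^d_\B$, which goes back to \cite{Pas81}. Continuing \cite{LN20}, Loreaux, Ng and Sutradhar proved the following result and derived from it a generalization of the BDF theorem.

\begin{theorem}[{\cite[Section~3]{LNS22}}]\label{thm:LNS}
Let $\A$ be unital, separable, simple and nuclear. Let $\B$ be separable, simple and stable, with strict comparison and finitely many extreme traces. Then $\A^d_\B$ is $K_1$-injective.
\end{theorem}

Szab\'o has since shown that $\A^d_\B$ is $K_1$-injective for all separable $\A$ and all separable stable $\B$ \cite{Sza26}. This is not a formal consequence of proper infiniteness, since Ravnanger, R\o rdam and Toyota have found properly infinite C*-algebras which are not $K_1$-injective \cite{RRT26}.

These positive results concern extensions which split and behave like infinite repeats, and most extensions are not of that kind. For $\B=C^*_r(\mathbb F_2)\otimes\K$, a motivating example in \cite{LNS22}, the corona algebra has nontrivial ideals, so an essential extension need not even be full. If $\B$ is not stable, there may be no split unital extension at all. A question of H.~Lin on the pure infiniteness of Paschke duals is also recorded in \cite[Section~2]{LNS22}. It is answered there, by an argument from \cite{Lin05}, when both $\A$ and $\C(\B)$ are simple.

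We treat every extension by a nuclear algebra, under a single hypothesis on the corona. Below, $\Ideal(x)$ is the closed ideal of $\C(\B)$ generated by $x$, and $\precsim$ is Cuntz subequivalence.

\begin{theorem}\label{thm:main}
Let $\B$ be a nonunital $\sigma$-unital C*-algebra such that $\C(\B)$ is purely infinite. Let $\A$ be separable, unital and nuclear, and let $\phi:\A\to\C(\B)$ be any unital *-homomorphism.
\begin{enumerate}
\item $\D_\phi$ is purely infinite and $K_1$-injective.
\item A completely positive map $\rho:\A\to\C(\B)$ equals $z^*\phi(\cdot)z$ for some $z\in\C(\B)$ if and only if $\rho(a)\in\Ideal(\phi(a))$ for all $a\in\A_+$.
\item For positive $c,d\in\D_\phi$, one has $c\precsim d$ in $\D_\phi$ if and only if for every $\epsilon>0$ there is $\delta>0$ such that
\[
(c-\epsilon)_+\phi(a)\in\Ideal\big((d-\delta)_+\phi(a)\big)\quad\text{for all }a\in\A_+.
\]
\item If $\A$ is simple, then $\J\mapsto\J\cap\D_\phi$ is an isomorphism from the ideal lattice of $\C(\B)$ onto that of $\D_\phi$.
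\end{enumerate}
\end{theorem}

The hypothesis holds for $\K$ and for $\sigma$-unital simple algebras which are purely infinite or have continuous scale \cite{Lin91}. It also holds for the algebras $\B$ of Theorem~\ref{thm:LNS}; see \cite{KNZ17,KNZ19}. It is necessary for (i), as one sees by taking $\A=\mathbb C$. Thus a corona algebra is purely infinite if and only if the Paschke duals of all its extensions by separable nuclear algebras are. Part (ii) is a version of Voiculescu's theorem \cite{Voi76} with no fullness assumption and no error term.

One reason for interest in Theorem~\ref{thm:main} is that it completes the BDF classification for these ideals. Say that two *-homomorphisms $\phi,\psi:\A\to\C(\B)$ have \emph{the same ideal data} if $\Ideal(\phi(a))=\Ideal(\psi(a))$ for all $a\in\A_+$. The ideal data of $\phi$ determine an ideal-related Kasparov group $KK_\phi(\A,\C(\B))$, described in Section~\ref{sec:prelim}.

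\begin{theorem}\label{thm:class}
Let $\A$, $\B$ and $\phi$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item A unital *-homomorphism $\psi:\A\to\C(\B)$ is conjugate to $\phi$ by a unitary in $\C(\B)$ if and only if it has the same ideal data as $\phi$ and $[\psi]=[\phi]$ in $KK_\phi(\A,\C(\B))$.
\item The Murray--von Neumann equivalence classes of \textup{(}possibly nonunital\textup{)} *-homomorphisms with the same ideal data as $\phi$ correspond bijectively to the elements of $K_0(\D_\phi)$.
\item Let $G\subseteq K_1(\C(\B))$ be the image of $U(\Mul(\B))$, and let $i:\D_\phi\to\C(\B)$ be the inclusion. Up to conjugacy by unitaries from $\Mul(\B)$, the extensions $\Ad u\circ\phi$ with $u\in U(\C(\B))$ are classified by the image of $[u]$ in
\[
K_1(\C(\B))\big/\big(G+i_*K_1(\D_\phi)\big).
\]
\end{enumerate}
\end{theorem}

Nonunital algebras and extensions reduce to the unital case by adjoining a unit to $\A$. For other recent classification results on extensions, under a $K_1$-injectivity hypothesis, see \cite{NW26}.

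Szab\'o's theorem needs no nuclearity, so one might expect the same of Theorem~\ref{thm:main}. This fails already for $\B=\K$.

\begin{theorem}\label{thm:example}
There is a separable unital C*-subalgebra of the Calkin algebra whose relative commutant has a tracial state and is not $K_1$-injective. This commutant is isomorphic to a corner of $\E^d_\K$ for a separable unital C*-algebra $\E$. In particular, $\E^d_\K$ is not purely infinite.
\end{theorem}

The proofs owe much to earlier work. The approximate forms of Theorem~\ref{thm:main}(ii) are due to Kirchberg and R\o rdam \cite{KR02,KR05}, and relative commutants in ultrapowers were studied by Kirchberg \cite{Kir06}. The asymptotic theory, including asymptotic versions of the isometries in Theorem~\ref{thm:isometries}, is developed by Gabe \cite{Gab24}, whose uniqueness theorem does the main work in Theorem~\ref{thm:class}(i). Our contribution is to obtain exact statements inside the corona algebra, to deduce the structure of $\D_\phi$, and to show that these statements break down without nuclearity.

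The results have definite limits. They do not improve \cite{Sza26} for absorbing representations, and they say nothing about coronas with traces. They also leave open two deeper problems nearby: the universal coefficient problem, and Higson's question whether automorphisms of the Calkin algebra fix the classes of noninvertible extensions (see \cite{Far26}).

Section~\ref{sec:prelim} fixes notation, states the results we quote, and gives two general lemmas. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:class}. There, $K_1$-injectivity enters twice: we first prove it for a commutant in the sequence algebra, and use that to transport isometries into the corona itself. Section~\ref{sec:example} proves Theorem~\ref{thm:example} and can be read independently.

\section{Paschke duals and extensions}\label{sec:prelim}

Throughout, $\B$ is a nonunital $\sigma$-unital C*-algebra, $\pi:\Mul(\B)\to\C(\B)$ is the quotient map, and we abbreviate $\C=\C(\B)$. We put
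\[
\C_\infty=\ell^\infty(\mathbb N,\C)/c_0(\mathbb N,\C),\qquad
\Cas=C_b([1,\infty),\C)/C_0([1,\infty),\C),
\]
and regard $\C$ as the subalgebra of constants in both.

A unital C*-algebra $\D$ is \emph{properly infinite} if it contains two isometries with orthogonal ranges. It then contains a unital copy of $\Oinf$, and $U(\D)\to K_1(\D)$ is surjective. It is \emph{$K_1$-injective} if every unitary with trivial $K_1$-class lies in the identity component $U_0(\D)$. Two *-homomorphisms $\phi,\psi:\A\to\C$ are \emph{Murray--von Neumann equivalent} if $v^*\phi(\cdot)v=\psi$ and $v\psi(\cdot)v^*=\phi$ for some $v\in\C$.

A C*-algebra is \emph{purely infinite} if $c\oplus c\precsim c$ for each of its positive elements $c$ \cite{KR00}. It is \emph{strongly purely infinite} \cite{KR02} if for every positive matrix $(a_{ij})$ of size two over it and every $\epsilon>0$, there are elements $d_1,d_2$ with $\|d_i^*a_{ij}d_j-\delta_{ij}a_{ii}\|<\epsilon$. By the preprint \cite{OAI26}, every purely infinite C*-algebra is strongly purely infinite. We use that result only to know that $\C$ is strongly purely infinite. A reader who prefers not to rely on it may add the word ``strongly'' to the hypothesis of Theorems~\ref{thm:main} and~\ref{thm:class}.

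We quote four further results.

\begin{theorem}[{\cite[Section~5 and Theorem~7.21]{KR02}}]\label{thm:KR}
\leavevmode
\begin{enumerate}
\item If $\mathcal P$ is strongly purely infinite, then so is $\ell^\infty(\mathbb N,\mathcal P)/c_0(\mathbb N,\mathcal P)$.
\item Let $\N$ be a separable nuclear subalgebra of a strongly purely infinite C*-algebra $\mathcal P$, and let $y_1,\dots,y_m\in\mathcal P$. There is a sequence $d_k\in\mathcal P$ such that $d_k^*xd_k\to\sum_iy_i^*xy_i$ for all $x\in\N$.
\end{enumerate}
\end{theorem}

A convex cone $\mathcal V$ of completely positive maps $\A\to\C$ is \emph{operator convex} if, together with $V$, it contains every map $a\mapsto\sum_{i,j=1}^m y_i^*V(b_i^*ab_j)y_j$ with $b_i\in\A$ and $y_i\in\C$.

\begin{theorem}[{\cite[Proposition~4.2]{KR05}}]\label{thm:HB}
Let $\A$ be separable and nuclear, and let $\mathcal V$ be an operator convex cone. A completely positive map $\rho:\A\to\C$ lies in the point-norm closure of $\mathcal V$ provided that, for every $a\in\A$, the element $\rho(a)$ lies in the closed ideal generated by $\{V(a):V\in\mathcal V\}$.
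\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{Cun81}}]\label{thm:Cuntz}
In a properly infinite unital C*-algebra, every $K_0$-class is represented by a full properly infinite projection. Two such projections with the same class are Murray--von Neumann equivalent.
\end{theorem}

Let $\phi:\A\to\C$ be a unital *-homomorphism and put $X=\Prim\C$. An open set $U\subseteq X$ corresponds to an ideal $\C(U)$, and we set $\A(U)=\phi^{-1}(\C(U))$. Preimages preserve intersections, so $\A$ is a lower semicontinuous $X$-C*-algebra in the sense of \cite{Gab24}. The $X$-full *-homomorphisms $\A\to\C$ are exactly those with the same ideal data as $\phi$. We write $KK_\phi(\A,\C)$ for the group denoted $KK_{\mathrm{nuc}}(X;\A,\C)$ in \cite{Gab24}. The following is the special case of Gabe's uniqueness theorem that we need.

\begin{theorem}[{\cite[Theorem~F]{Gab24}}]\label{thm:Gabe}
Let $\A$ be separable, unital and nuclear, and let $\phi,\psi:\A\to\C$ be unital *-homomorphisms with the same ideal data. Suppose that $\Oinf$ embeds unitally into both $\Cas\cap\phi(\A)'$ and $\Cas\cap\psi(\A)'$. Then $[\phi]=[\psi]$ in $KK_\phi(\A,\C)$ if and only if there is a norm continuous path of unitaries $u_t\in\C$, $t\ge1$, with $u_t\phi(a)u_t^*\to\psi(a)$ for all $a\in\A$.
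\end{theorem}

The first lemma says that a relation which holds asymptotically in a corona algebra can be satisfied exactly. The device is known; versions appear in \cite{MT04,PW07,FS24}. We include a proof of the form we use.

\begin{lemma}\label{lem:fold}
Let $\mathcal S\subseteq\Cas$ be a separable unital C*-subalgebra. There is a unital *-homomorphism $\Theta:\mathcal S\to\C$ with $\Theta(c)=c$ for all $c\in\mathcal S\cap\C$.
\end{lemma}

\begin{proof}
By the Bartle--Graves theorem, bounded continuous paths in $\C$ lift to bounded continuous paths in $\Mul(\B)$. So there is a separable unital C*-subalgebra $\mathcal T$ of $C_b([1,\infty),\Mul(\B))$ which maps onto $\mathcal S$. We may assume that $\mathcal T$ has a dense sequence $(x_j)$ which includes constant lifts of a dense subset of $\mathcal S\cap\C$. Subdividing each interval $[k,k+1]$ finely enough, choose $t_n\to\infty$ such that
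\begin{equation}\label{eq:slow}
\|x(t_{n+1})-x(t_n)\|\to0\qquad(x\in\mathcal T).
\end{equation}

Take an approximate unit $(e_n)$ of $\B$ with $e_{n+1}e_n=e_n$ which is quasicentral for all the $x_j(t_m)$. Put $e_n=0$ for $n\le0$ and $f_n=(e_n-e_{n-1})^{1/2}$. After passing to a subsequence of $(e_n)$, we have, for $n\ge2$, $j\le n$ and $m\le n+1$,
\begin{align}
\|[f_n,x_j(t_m)]\|&\le2^{-n},\label{eq:comm}\\
\|(1-e_n)x_j(t_{n+2})\|&\le\|\pi(x_j(t_{n+2}))\|+2^{-n}.\label{eq:tail}
\end{align}
The $f_n$ commute with each other, $f_nf_m=0$ when $|n-m|\ge2$, and $\sum f_n^2=1$ strictly. For a bounded sequence $(y_n)$ in $\Mul(\B)$, the series $\sum f_ny_nf_n$ converges strictly, and
\begin{equation}\label{eq:limsup}
\Big\|\pi\Big(\sum f_ny_nf_n\Big)\Big\|\le\limsup\|y_n\|.
\end{equation}

Define a unital completely positive map $\Theta_0:\mathcal T\to\C$ by
\[
\Theta_0(x)=\pi\Big(\sum f_nx(t_n)f_n\Big).
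\]
Since $f_n=f_n(1-e_{n-2})$, the estimates \eqref{eq:tail} and \eqref{eq:limsup} give $\|\Theta_0(x)\|\le\limsup\|\pi(x(t_n))\|$, first for $x=x_j$ and then for all $x\in\mathcal T$. Thus $\Theta_0$ descends to a map $\Theta$ on $\mathcal S$. If $x_j$ is constant, then $\sum f_nx_jf_n-x_j=\sum f_n[x_j,f_n]$ lies in $\B$ by \eqref{eq:comm}. Hence $\Theta$ fixes $\mathcal S\cap\C$.

Finally, let $x$ and $y$ be terms of the sequence $(x_j)$. Then
\begin{align*}
\Theta_0(x)\Theta_0(y)
&=\pi\Big(\sum_n\sum_{|i|\le1}f_nx(t_n)f_nf_{n+i}\,y(t_{n+i})f_{n+i}\Big)\\
&=\pi\Big(\sum_nf_n\Big(x(t_n)\sum_{|i|\le1}y(t_{n+i})f_{n+i}^2\Big)f_n\Big)\\
&=\pi\Big(\sum_nf_n\,x(t_n)y(t_n)\,(f_{n-1}^2+f_n^2+f_{n+1}^2)f_n\Big)=\Theta_0(xy).
\end{align*}
The second equality uses \eqref{eq:comm}, and the third uses \eqref{eq:slow} and \eqref{eq:limsup}. By density, $\Theta$ is multiplicative.
\end{proof}

Our criterion for $K_1$-injectivity is standard; compare \cite[Section~2]{BRR08}. The idea of applying such a criterion to the algebra generated by $\phi(\A)$ and the given unitary is Paschke's, and it is also the strategy of \cite{LN20,LNS22}.

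\begin{lemma}\label{lem:K1}
Let $u$ be a unitary in a unital C*-algebra $\D$ which commutes with two isometries $s_1,s_2\in\D$ having orthogonal ranges. If $[u]=0$ in $K_1(\D)$, then $u\in U_0(\D)$.
\end{lemma}

\begin{proof}
Put $p=s_1s_1^*$ and $q=1-p-s_2s_2^*$, so that $u=s_1us_1^*+s_2us_2^*+uq$. Since $u\oplus u$ is homotopic to $1\oplus u^2$, the unitary $u$ is homotopic to
\[
w=p+s_2u^2s_2^*+uq.
\]
Choose $n$ such that $w\oplus1_n\in U_0(M_{n+1}(\D))$. Choose isometries $r_0,\dots,r_n\in\D$ whose ranges are mutually orthogonal and lie under $p$. The row $v=(1-p+r_0p,\,r_1,\dots,r_n)$ satisfies $v^*v=1_{n+1}$. The continuous map $y\mapsto vyv^*+(1-vv^*)$ sends unitaries to unitaries, $1_{n+1}$ to $1$, and $w\oplus1_n$ to $w$. Hence $w\in U_0(\D)$.
\end{proof}

We will also use the following observation several times.

\begin{remark}\label{rem:intertwine}
Let $\phi,\psi$ be *-homomorphisms from a unital C*-algebra $\A$ into a unital C*-algebra, with $\phi$ unital. Let $c$ be a positive element commuting with $\psi(\A)$. If $z^*\phi(a)z=c\,\psi(a)$ for all $a\in\A$, then $\phi(a)z=z\psi(a)$ for all $a\in\A$. Indeed, put $y=\phi(a)z-z\psi(a)$. Each of the four terms of $y^*y$ equals $\pm c\,\psi(a^*a)$, and they cancel.
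\end{remark}

\section{The Paschke dual for purely infinite corona algebras}\label{sec:main}

In this section $\C=\C(\B)$ is purely infinite, and hence strongly purely infinite. The algebra $\A$ is separable, unital and nuclear, and $\phi:\A\to\C$ is a unital *-homomorphism.

If $\N$ is a separable nuclear unital C*-algebra and $x$ is a normal element commuting with it, then $C^*(\N,x)$ is a quotient of $\N\otimes C(\operatorname{sp}(x))$. So it is again separable and nuclear. We use this without further comment.

\subsection{Commutants in the sequence algebra}

\begin{lemma}\label{lem:seq}
Let $\N\subseteq\C_\infty$ be a separable nuclear unital C*-subalgebra. Then $\C_\infty\cap\N'$ is properly infinite and $K_1$-injective.
\end{lemma}

\begin{proof}
Let $r_1,r_2\in\C$ be isometries with orthogonal ranges. By Theorem~\ref{thm:KR}, there are $d_k\in\C_\infty$ with
\[
d_k^*xd_k\to r_1xr_1^*+r_2xr_2^*\qquad(x\in\N).
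\]
Taking $x=1$ shows that $(d_k)$ is bounded. The elements $s_i^{(k)}=d_kr_i$ satisfy $s_i^{(k)*}xs_j^{(k)}\to\delta_{ij}x$.

Fix representing sequences for a dense sequence $(x_l)$ in $\N$, and uniformly bounded representing sequences for the $s_i^{(k)}$. After passing to a subsequence in $k$, there are $N_1<N_2<\cdots$ such that
\[
\|s_{i,n}^{(k)*}x_{l,n}s_{j,n}^{(k)}-\delta_{ij}x_{l,n}\|<1/k\qquad(l\le k,\ n\ge N_k).
\]
Let $s_i\in\C_\infty$ have $n$th coordinate $s^{(k)}_{i,n}$ for $N_k\le n<N_{k+1}$. Then $s_i^*xs_j=\delta_{ij}x$ for all $x\in\N$. Thus $s_1,s_2$ are isometries with orthogonal ranges, and they commute with $\N$ by Remark~\ref{rem:intertwine}.

Now let $u$ be a unitary in $\C_\infty\cap\N'$. Applying what we have just proved to $C^*(\N,u)$ gives two such isometries which also commute with $u$. So Lemma~\ref{lem:K1} yields $K_1$-injectivity.
\end{proof}

\subsection{Isometries in the corona algebra}

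Lemma~\ref{lem:fold} applies to continuous paths, whereas Lemma~\ref{lem:seq} provides only sequences. We use $K_1$-injectivity to join consecutive terms.

\begin{theorem}\label{thm:isometries}
Let $\N\subseteq\C$ be a separable nuclear unital C*-subalgebra. Then $\C\cap\N'$ is properly infinite.
\end{theorem}

\begin{proof}
Put $\F=\C_\infty\cap\N'$. By Lemma~\ref{lem:seq}, $\F$ contains isometries $s_1,s_2,s_3$ with mutually orthogonal ranges. Fix bounded representing sequences $(s_{i,n})_n$, and let $s_i'$ be the class of the shifted sequence $(s_{i,n+1})_n$. Since $\N$ consists of constants, $s_1',s_2',s_3'$ are also isometries in $\F$ with mutually orthogonal ranges.

The projections
\[
q=1-s_1s_1^*-s_2s_2^*,\qquad q'=1-s_1's_1'^*-s_2's_2'^*
\]
each dominate a projection equivalent to $1$. So they are full and properly infinite in $\F$. Both have class $-[1]$. By Theorem~\ref{thm:Cuntz}, there is $v\in\F$ with $v^*v=q$ and $vv^*=q'$. Define unitaries
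\[
w_0=s_1's_1^*+s_2's_2^*+v,\qquad w=w_0\,(s_3w_0^*s_3^*+1-s_3s_3^*).
\]
Then $ws_i=s_i'$ for $i=1,2$, and $[w]=[w_0]-[w_0]=0$ in $K_1(\F)$. By Lemma~\ref{lem:seq}, we can write $w=\exp(\mathrm{i}h_1)\cdots\exp(\mathrm{i}h_m)$ with self-adjoint $h_j\in\F$.

Choose bounded self-adjoint representing sequences $(h_{j,n})_n$, and set
\[
w_n(r)=\exp(\mathrm{i}rh_{1,n})\cdots\exp(\mathrm{i}rh_{m,n})\qquad(0\le r\le1).
\]
For $x\in\N$ we have $\|[w_n(r),x]\|\le\sum_j\|[h_{j,n},x]\|$, which tends to $0$ independently of $r$. For $i=1,2$ define
\[
S_i(n+r)=w_n(r)s_{i,n}+r\big(s_{i,n+1}-w_n(1)s_{i,n}\big)\qquad(n\ge1,\ 0\le r\le1).
\]
These are bounded continuous functions from $[1,\infty)$ to $\C$. The second summand tends to $0$ because $ws_i=s_i'$. Therefore the classes of $S_1$ and $S_2$ in $\Cas$ are isometries with orthogonal ranges which commute with $\N$. Apply Lemma~\ref{lem:fold} to the C*-algebra that they generate together with $\N$. Their images under $\Theta$ are the required isometries.
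\end{proof}

\subsection{Domination and comparison}

\begin{proposition}\label{prop:dom}
Let $e,g\in\D_\phi$ be positive elements with $ge=e$. Let $\rho:\A\to\C$ be a completely positive map such that $\rho(a)\in\Ideal(e\phi(a))$ for all $a\in\A_+$. Then there is $z\in\C$ with $gz=z$ and $\rho=z^*\phi(\cdot)z$.
\end{proposition}

\begin{proof}
Let $\mathcal V$ consist of all maps $a\mapsto\sum_{i=1}^mz_i^*\phi(a)z_i$ with $gz_i=z_i$. The set $\{z\in\C:gz=z\}$ is a right ideal and is invariant under left multiplication by $\phi(\A)$. Hence $\mathcal V$ is an operator convex cone. Taking $z_1=e^{1/2}$ shows that it contains $e\phi(\cdot)$. For arbitrary $a\in\A$,
\[
\rho(a)^*\rho(a)\le\|\rho\|\,\rho(a^*a)\in\Ideal(e\phi(a^*a))\subseteq\Ideal(e\phi(a)),
\]
so $\rho(a)\in\Ideal(e\phi(a))$. By Theorem~\ref{thm:HB}, $\rho$ is the point-norm limit of a sequence
\[
\rho_n=\sum_{i=1}^{m_n}z_{n,i}^*\phi(\cdot)z_{n,i},\qquad gz_{n,i}=z_{n,i}.
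\]

By Theorem~\ref{thm:isometries}, the commutant of $C^*(\phi(\A),g)$ in $\C$ contains isometries $s_{n,i}$ whose ranges are orthogonal for distinct pairs $(n,i)$. Put $z_n=\sum_is_{n,i}z_{n,i}$. Then
\[
gz_n=z_n,\qquad z_n^*\phi(a)z_k=\delta_{nk}\,\rho_n(a).
\]
In particular, $\|z_n\|^2=\|\rho_n(1)\|$ is bounded. Define a continuous path by
\[
Z(n+r)=(1-r)^{1/2}z_n+r^{1/2}z_{n+1}\qquad(0\le r\le1).
\]
Then $Z(n+r)^*\phi(a)Z(n+r)=(1-r)\rho_n(a)+r\rho_{n+1}(a)$. So $gZ=Z$ and $Z^*\phi(a)Z=\rho(a)$ in $\Cas$. Apply Lemma~\ref{lem:fold} to the C*-algebra generated by $Z$, $g$, $\phi(\A)$ and $\rho(\A)$, and take $z=\Theta(Z)$.
\end{proof}

\begin{proposition}\label{prop:comp}
For positive $c,d\in\D_\phi$, the following are equivalent.
\begin{enumerate}
\item $c\precsim d$ in $\D_\phi$.
\item For every $\epsilon>0$ there is $\delta>0$ with $(c-\epsilon)_+\phi(a)\in\Ideal((d-\delta)_+\phi(a))$ for all $a\in\A_+$.
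\end{enumerate}
\end{proposition}

\begin{proof}
If (i) holds and $\epsilon>0$, then $(c-\epsilon)_+=y^*(d-\delta)_+y$ for some $\delta>0$ and $y\in\D_\phi$. Multiplying by $\phi(a)$ gives (ii).

Assume (ii), and fix $\epsilon$ and a corresponding $\delta$. Apply Proposition~\ref{prop:dom} with
\[
e=(d-\delta)_+,\qquad g=\min(d/\delta,1),\qquad\rho=(c-\epsilon)_+\phi(\cdot).
\]
The resulting element $z$ commutes with $\phi(\A)$ by Remark~\ref{rem:intertwine}. Therefore
\[
(c-\epsilon)_+=z^*z=z^*gz\precsim g\precsim d
\]
in $\D_\phi$. Since $\epsilon$ was arbitrary, $c\precsim d$.
\end{proof}

\subsection{$K_1$-injectivity and classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $c\in\D_\phi$ be positive. Theorem~\ref{thm:isometries}, applied to $C^*(\phi(\A),c)$, gives isometries $s_1,s_2\in\D_\phi$ with $s_i^*cs_j=\delta_{ij}c$. Thus $c\oplus c\precsim c$, and $\D_\phi$ is purely infinite. In the same way, each unitary in $\D_\phi$ commutes with two isometries in $\D_\phi$ having orthogonal ranges. So $\D_\phi$ is $K_1$-injective by Lemma~\ref{lem:K1}.

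(ii) Necessity is clear. Sufficiency is Proposition~\ref{prop:dom} with $e=g=1$.

(iii) This is Proposition~\ref{prop:comp}.

(iv) Let $\A$ be simple. For nonzero $a\in\A_+$ we can write $1=\sum_ib_i^*ab_i$. Consequently
\begin{equation}\label{eq:simple}
\Ideal(y\phi(a))=\Ideal(y)\qquad(y\in\D_\phi,\ 0\ne a\in\A_+).
\end{equation}
We show that sending an ideal of $\D_\phi$ to the ideal it generates in $\C$ is inverse to $\J\mapsto\J\cap\D_\phi$. Both maps preserve inclusions, so this suffices.

Let $\I$ be an ideal of $\D_\phi$, and let $c\in\D_\phi$ be a positive element of the ideal of $\C$ generated by $\I$. Taking a suitable countable sum, we find a positive $d\in\I$ with $c\in\Ideal(d)$. For each $\epsilon>0$ there is $\delta>0$ with $(c-\epsilon)_+\in\Ideal((d-\delta)_+)$. By \eqref{eq:simple} and (iii), $c\precsim d$ in $\D_\phi$. Hence $c\in\I$.

Conversely, let $\J$ be an ideal of $\C$ and let $x\in\J$ be positive. By Theorem~\ref{thm:isometries}, some unital copy of $\Oinf$ in $\C$ commutes with $x$. The algebra $\A$ embeds into $\mathcal O_2$ by Kirchberg's embedding theorem \cite{KP00}, and $\mathcal O_2$ embeds nonunitally into $\Oinf$. Let $\theta:\A\to\Oinf\subseteq\C$ be the composite. By \eqref{eq:simple}, every nonzero $\phi(a)$ with $a\ge0$ is full. So (ii) gives $z$ with $\theta=z^*\phi(\cdot)z$, and then $\phi(a)z=z\theta(a)$ by Remark~\ref{rem:intertwine}. It follows that $c=zxz^*$ lies in $\J\cap\D_\phi$, and that $z^*cz=\theta(1)x$. As $\Oinf$ is simple and commutes with $x$, we have $x\in\Ideal(\theta(1)x)\subseteq\Ideal(c)$. Thus $\J\cap\D_\phi$ generates $\J$.
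\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(i) By Theorem~\ref{thm:isometries}, both $\D_\phi$ and $\D_\psi$ contain unital copies of $\Oinf$. Conjugate maps have the same ideal data, and then the same class by Theorem~\ref{thm:Gabe}. Conversely, if the invariants agree, that theorem gives a unitary $u\in\Cas$ with $u\phi(a)u^*=\psi(a)$ for all $a$. Apply Lemma~\ref{lem:fold} to $C^*(u,\phi(\A),\psi(\A))$. The unitary $\Theta(u)\in\C$ conjugates $\phi$ to $\psi$.

(ii) If $p$ is a full projection in $\D_\phi$, then $1=\sum_iy_i^*py_i$ for some $y_i\in\D_\phi$. So $p\phi(\cdot)$ has the same ideal data as $\phi$.

Conversely, suppose that $\psi$ has the same ideal data as $\phi$. By Theorem~\ref{thm:main}(ii) and Remark~\ref{rem:intertwine}, there is $z\in\C$ with $z^*z=\psi(1)$ and $\phi(a)z=z\psi(a)$. Then $p=zz^*$ is a projection in $\D_\phi$, and $\psi$ is Murray--von Neumann equivalent to $p\phi(\cdot)$. In particular, $\phi(a)\in\Ideal(p\phi(a))$ for all $a\in\A_+$. So $1\precsim p$ by Theorem~\ref{thm:main}(iii), and $p$ is full.

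If $v$ implements an equivalence between $p\phi(\cdot)$ and $q\phi(\cdot)$, then $pv$ is a partial isometry from $q$ to $p$. It lies in $\D_\phi$ by Remark~\ref{rem:intertwine}. Conversely, equivalent projections in $\D_\phi$ give equivalent maps. So the classes in question correspond to the equivalence classes of full projections in $\D_\phi$. These projections are properly infinite by Theorem~\ref{thm:main}(i), and Theorem~\ref{thm:Cuntz} finishes the proof.

(iii) The maps $\Ad u\circ\phi$ and $\Ad u'\circ\phi$ are conjugate by a unitary from $\Mul(\B)$ exactly when $u'\in\pi(U(\Mul(\B)))\,u\,U(\D_\phi)$. The group $\pi(U(\Mul(\B)))$ contains $U_0(\C)$. By Theorem~\ref{thm:main}(i) with $\A=\mathbb C$, we have $U(\C)/U_0(\C)=K_1(\C)$. Finally, $U(\D_\phi)$ maps onto $K_1(\D_\phi)$. So the double cosets correspond to the elements of the stated quotient.
\end{proof}

\begin{remark}
Pure infiniteness of the corona cannot be weakened to proper infiniteness, even for the assertion about $K_1$-injectivity. Let $\mathcal P$ be a properly infinite unital C*-algebra which is not $K_1$-injective \cite{RRT26}, and let $\B=c_0(\mathbb N,\mathcal P)$. Then $\C(\B)=\ell^\infty(\mathbb N,\mathcal P)/c_0(\mathbb N,\mathcal P)$ is properly infinite. A unitary of $\mathcal P$ which is a product of exponentials in $\C(\B)$ is a limit of such products in $\mathcal P$, and so lies in $U_0(\mathcal P)$. Hence $\C(\B)$ is not $K_1$-injective.
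\end{remark}

\section{A Paschke dual which is not $K_1$-injective}\label{sec:example}

We now prove Theorem~\ref{thm:example}. We place inequivalent representations of a Kazhdan group at the points of finer and finer grids in the torus $\mathbb T^4$. Anything that essentially commutes with them, and with the translations of the grids, determines a sequence of $M_2$-valued functions on $\mathbb T^4$. This use of property (T) in the Calkin algebra goes back to Wassermann \cite{Was91}. Our estimate \eqref{eq:kazhdan} is the one used by Farah in \cite[Section~1]{Far26}.

\subsection{The construction}

The group $\Gamma=SL_3(\mathbb Z)$ has property (T) \cite{BHV08}. So there are a finite set $S\subseteq\Gamma$ and $\kappa>0$ such that, in every unitary representation, each vector $\xi$ is within $\kappa^{-1}\max_{g\in S}\|g\xi-\xi\|$ of its projection onto the invariant vectors.

For a prime $p$, the group $\Gamma$ acts doubly transitively on the projective plane over $\mathbb F_p$. Its representation on the functions of mean zero is therefore irreducible, of dimension $p^2+p$.

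For $n\ge3$ let $V_n=(\frac1n\mathbb Z/\mathbb Z)^4\subseteq\mathbb T^4=(\mathbb R/\mathbb Z)^4$, and let $V$ be the disjoint union of the $V_n$. Choose pairwise disjoint intervals $[N_n,2N_n]$, the $n$th containing at least $n^4$ primes. Assign distinct primes from the $n$th interval to the points of $V_n$. This gives pairwise inequivalent irreducible representations $(\sigma_v,H_v)$, $v\in V$. Their dimensions satisfy $d_{v'}\le4d_v$ whenever $v$ and $v'$ lie in the same $V_n$. Put
\[
H=\bigoplus_{v\in V}H_v\otimes\mathbb C^2,\qquad U_g=\bigoplus_{v\in V}\sigma_v(g)\otimes1,
\]
and let $J_v:H_v\otimes\mathbb C^2\to H$ be the inclusion.

For $v\in V_n$ and $1\le i\le4$, let $v^i\in V_n$ be obtained by adding $1/n$ to the $i$th coordinate of $v$. Choose a partial isometry $t_{v,i}:H_v\to H_{v^i}$ of rank $\min(d_v,d_{v^i})$, which is at least $d_v/4$. Define a partial isometry $T_i\in B(H)$ by
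\[
T_iJ_v=J_{v^i}(t_{v,i}\otimes1).
\]
Let $\E$ be the C*-algebra generated by all the $U_g$ and $T_i$. With $\pi:B(H)\to B(H)/\K$ the quotient map, put $\D=\pi(\E)'$.

Write $\mathcal R=C(\mathbb T^4,M_2)$. For $f\in\mathcal R$, let $\iota(f)=\bigoplus_v1\otimes f(v)$. This operator commutes with every $U_g$. Since $f$ is uniformly continuous, it commutes with every $T_i$ modulo the compacts. So $\pi\circ\iota:\mathcal R\to\D$ is a unital *-homomorphism.

\begin{proposition}\label{prop:retract}
There is a unital *-homomorphism
\[
\Lambda:\D\to\ell^\infty(\mathbb N,\mathcal R)/c_0(\mathbb N,\mathcal R)
\]
such that $\Lambda\circ\pi\circ\iota$ is the inclusion of the constants.
\end{proposition}

\begin{proof}
Define unital completely positive maps $E_v:B(H)\to M_2$ by
\[
E_v(x)=(\tr_v\otimes\id)(J_v^*xJ_v),
\]
where $\tr_v$ is the normalized trace on $B(H_v)$. For an operator $y:H_v\otimes\mathbb C^2\to H$, put $\|y\|_v=d_v^{-1/2}\|y\|_{\mathrm{HS}}$. Below, $o(1)$ denotes a quantity which tends to $0$ as $n\to\infty$, uniformly in $v\in V_n$. Note that $\|kJ_v\|=o(1)$ for every compact operator $k$.

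The group $\Gamma$ acts unitarily on the Hilbert space of these operators $y$ by
\[
g\cdot y=U_g\,y\,(\sigma_v(g)^*\otimes1).
\]
By Schur's lemma, the invariant vectors are the operators $J_v(1\otimes m)$ with $m\in M_2$. The projection of $xJ_v$ onto them is $J_v(1\otimes E_v(x))$. Also $g\cdot(xJ_v)-xJ_v=(U_gxU_g^*-x)J_v$. Hence property (T) gives
\begin{equation}\label{eq:kazhdan}
\|xJ_v-J_v(1\otimes E_v(x))\|_v=o(1)\qquad\text{whenever }\pi(x)\in\D.
\end{equation}

Let $\pi(x),\pi(y)\in\D$. Using \eqref{eq:kazhdan} for $y$ and then for $x$, we get
\[
\|xyJ_v-J_v(1\otimes E_v(x)E_v(y))\|_v=o(1).
\]
Compare this with \eqref{eq:kazhdan} for $xy$. Since $\|J_v(1\otimes m)\|_v=\|m\|_{\mathrm{HS}}$, we obtain
\begin{equation}\label{eq:mult}
\|E_v(xy)-E_v(x)E_v(y)\|=o(1).
\end{equation}

Next, \eqref{eq:kazhdan} at $v$ and at $v^i$, together with $d_{v^i}\le4d_v$, gives
\begin{align*}
\|T_ixJ_v-J_{v^i}(t_{v,i}\otimes E_v(x))\|_v&=o(1),\\
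\|xT_iJ_v-J_{v^i}(t_{v,i}\otimes E_{v^i}(x))\|_v&=o(1).
\end{align*}
The commutator $[x,T_i]$ is compact, and $\|J_{v^i}(t_{v,i}\otimes m)\|_v\ge\frac12\|m\|_{\mathrm{HS}}$. Therefore
\begin{equation}\label{eq:neighbors}
\|E_{v^i}(x)-E_v(x)\|=o(1).
\end{equation}

Let $\Lambda_n(x)\in\mathcal R$ be the function which equals $E_v(x)$ at each $v\in V_n$ and is affine in each variable on every cube of the grid. Its value at any point is a convex combination of the values at the corners of a cube containing that point. So $\Lambda_n$ is unital and completely positive. By \eqref{eq:mult} and \eqref{eq:neighbors},
\[
\|\Lambda_n(xy)-\Lambda_n(x)\Lambda_n(y)\|\to0\qquad(\pi(x),\pi(y)\in\D).
\]
Moreover, $\Lambda_n(k)\to0$ for compact $k$, and $\Lambda_n(\iota(f))\to f$ for $f\in\mathcal R$. Hence $\Lambda(\pi(x))=(\Lambda_{n+2}(x))_{n\ge1}$ is well defined and has the required properties.
\end{proof}

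\subsection{Failure of $K_1$-injectivity}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We show that $\pi(\E)$ is the required subalgebra. The algebra $\ell^\infty(\mathbb N,\mathcal R)/c_0(\mathbb N,\mathcal R)$ has a tracial state. Composing it with $\Lambda$ gives a tracial state on $\D$.

Let $c:\mathbb T^4\to S^4$ collapse the $3$-skeleton, and let $\eta:S^4\to S^3=SU(2)$ generate $\pi_4(S^3)=\mathbb Z/2$. Put $u=\eta\circ c$, a unitary in $\mathcal R$. Since $\pi_4(U(3))=0$, we have $[u]=0$ in $K_1(\mathcal R)$.

The suspension of $\mathbb T^4$ is homotopy equivalent to a wedge of spheres, and $\Sigma c$ has a right homotopy inverse. As $\Sigma\eta$ is essential, so is $u:\mathbb T^4\to SU(2)$. The space $SU(2)$ is a retract of $U(2)$, so $u\notin U_0(\mathcal R)$.

The unitary $\pi(\iota(u))\in\D$ has trivial $K_1$-class. Suppose that it were a product of exponentials in $\D$. By Proposition~\ref{prop:retract}, the constant $u$ would then be a product of exponentials in $\ell^\infty(\mathbb N,\mathcal R)/c_0(\mathbb N,\mathcal R)$. Lifting these, $u$ would be a norm limit of elements of the closed subgroup $U_0(\mathcal R)$, which is a contradiction. Thus $\D$ is not $K_1$-injective.

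Finally, the representation $x\mapsto x\otimes1$ of $\E$ on $H\otimes\ell_2$ is unital and faithful, and its range contains no nonzero compact operator. By \cite{Voi76} it is unitally absorbing, so its essential commutant is $\E^d_\K$. The image $e$ of $1\otimes e_{11}$ in the Calkin algebra lies in $\E^d_\K$, and $e\,\E^d_\K\,e\cong\D$. This corner has a tracial state, so $e$ is not properly infinite. Hence $\E^d_\K$ is not purely infinite.
\end{proof}

\end{document}
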